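\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\title{Homogenization of convolution energies\\ in perforated domains by periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\e{\varepsilon}
\def\dx{\,dx}
\def\ZZ{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\Ah{A_{\rm hom}}
\def\Fh{F_{\rm hom}}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of the theorem of Braides and Piatnitski on the homogenization of quadratic convolution energies in periodically perforated domains. For the lower bound we multiply the given function by a cut-off and sum its translates along the period lattice. The sum is a test function for the cell problem, and the Cauchy--Schwarz inequality bounds its energy. The proof needs no extension theorem, compactness theorem, blow-up or two-scale convergence, and it treats interactions of all ranges at once.

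\bigskip

\section{Introduction}
This paper concerns the macroscopic behaviour of non-local energies of convolution type, such as those used to model the dispersal of a population in a periodic habitat. If the habitat is the part of an open set $\Omega\subset\rr^d$ lying in $\e E$, with $E$ a periodic set, and the interactions take place on the scale $\e$ of the period, then the energy is
\begin{equation}\label{Fe}
F_\e(u)=\frac1{\e^{d+2}}\int_{\Omega\cap\e E}\int_{\Omega\cap\e E}a\Bigl(\frac{y-x}{\e}\Bigr)(u(y)-u(x))^2\,dy\dx .
\end{equation}
Braides and Piatnitski \cite[Theorem 4.2]{BP} proved that, when the complement of $E$ is a periodic array of disjoint compact Lipschitz holes, $F_\e$ $\Gamma$-converges to
\begin{equation}\label{Fhom}
\Fh(u)=\int_\Omega\langle\Ah\nabla u,\nabla u\rangle\dx,\qquad u\in H^1(\Omega),
\end{equation}
where
\begin{equation}\label{cell}
\langle\Ah z,z\rangle=\inf\Bigl\{\int_{(0,1)^d\cap E}\int_E a(x-y)(w(x)-w(y))^2\dx\,dy:\ w-\langle z,\cdot\rangle\hbox{ is $1$-periodic}\Bigr\}.
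\end{equation}
Their kernel is bounded away from zero near the origin and satisfies $0\le a(\xi)\le C(1+|\xi|)^{-d-2-\kappa}$ for some $\kappa>0$.

Most of the work in \cite{BP} goes into the lower bound. Functions are first extended into the holes, so that a compactness theorem for solid domains applies. A blow-up and a change of boundary values then lead to minimum problems on large cubes. Finally, after estimating the long-range interactions between cubes, these problems are reduced to \eqref{cell} by convexity.

Other approaches are available. Convolution operators with non-degenerate periodic coefficients were homogenized by means of correctors in \cite{PZ}. Connected Lipschitz sets $E$ are treated in \cite{BCD}, by combining a more general extension theorem with the theory for solid domains of \cite{AABPT}. Two-scale convergence has been adapted to convolution energies by Giorgio, Happ and Sch\"onberger \cite{GHS} for solid domains, and by Cherdantsev, Piatnitski and Vel\v ci\'c \cite{CPV} for high-contrast media. The latter paper requires no regularity of the phases and only a finite second moment of the (even, integrable) kernel. Its proof uses a simplified extension theorem, a regularization and compactness argument, the solution of the corrector problem, and a two-scale analysis of the energies.

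Our aim is to show that none of these steps is needed. Let $u_\e\to u$, and let $\eta\in C_c^\infty(\Omega)$ satisfy $\int\eta^2\dx=1$. The function
\begin{equation}\label{phi}
\phi_\e(y)=\e^{d-1}\sum_{k\in\ZZ^d}(\eta^2u_\e)(\e(y+k))
\end{equation}
is exactly $1$-periodic, and hence admissible in the cell problem for any slope. Its increment $\phi_\e(y+\xi)-\phi_\e(y)$ splits in two terms. One is an average of difference quotients of $u_\e$, and is controlled by the energy. The other is a Riemann sum which tends to $-\langle z,\xi\rangle$, where $z=\int\eta^2\nabla u\dx$. It follows that $\langle\Ah z,z\rangle$ is asymptotically bounded by the $\eta^2$-average of the energy density of $u_\e$ (Theorem \ref{t-per}). Letting $\eta^2$ be a mollifier gives both $u\in H^1(\Omega)$ and the lower bound. Since the splitting only involves the values of $u_\e$ on the support of $\eta$, the kernel never has to be truncated.

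The argument joins two known ideas. Averaging over lattice translations is the classical way to reduce a convex problem on many cells to one cell (see \cite{Mar,Mu}). It is the last step of the lower bound in \cite{BP}, and it is also applied after a blow-up in \cite{BMS}. Mollification combined with Jensen's inequality is used for non-local energies without oscillating coefficients in \cite{Bre,Ponce}, following an idea of E.~Stein. The point here is that one weighted lattice average, applied directly to $u_\e$, does the work of both. For the upper bound we use the usual first-order two-scale expansion \cite{BLP}, with approximate correctors.

Apart from elementary integration and Hilbert-space theory, the proof only uses the density of smooth functions in $H^1(\Omega)$. It covers the hypotheses of \cite{BP}, and also irregular holes and integrable kernels with finite second moment.

\section{Setting of the problem}
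Periodic will always mean $\ZZ^d$-periodic, and all functions are measurable. The kernel $a:\rr^d\to[0,+\infty)$, which need not be even, satisfies
\begin{gather}
\int_{\rr^d}a(\xi)(1+|\xi|^2)\,d\xi<+\infty,\label{a1}\\
a(\xi)\ge c\quad\hbox{for }|\xi|\le r_0,\label{a2}
\end{gather}
for some $c,r_0>0$. The decay condition of \cite{BP} implies \eqref{a1}. The set $E\subset\rr^d$ is non-empty, open and periodic, and satisfies at least one of the following conditions:
\begin{itemize}
\item[(E1)] $d\ge2$ and $E=\rr^d\setminus(K_0+\ZZ^d)$, where $K_0$ is compact and its integer translates are pairwise disjoint;
\item[(E2)] $E$ is connected.
\end{itemize}
For holes in dimension one see Remark \ref{r-1d}.

The open set $\Omega$ has Lipschitz boundary and may be unbounded. Its regularity is used only through the fact that the restrictions to $\Omega$ of functions in $C_c^\infty(\rr^d)$ are dense in $H^1(\Omega)$ \cite[Theorem 3.22]{AF}.

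\subsection{Notation}
We write $Y=[0,1)^d$ and $\Omega(\delta)=\{x\in\Omega:{\rm dist}(x,\partial\Omega)>\delta\}$. The canonical basis is $e_1,\dots,e_d$, the characteristic function of $A$ is $\chi_A$, and $B_r(y)$ is the open ball with centre $y$ and radius $r$. We set
$$
b(y,\xi)=a(\xi)\chi_E(y)\chi_E(y+\xi),\qquad D_\e u(x,\xi)=\frac{u(x+\e\xi)-u(x)}{\e},\qquad D=D_1 .
$$
The weight $b$ is periodic in $y$. The substitution $y=x+\e\xi$ in \eqref{Fe} gives
\begin{equation}\label{density}
F_\e(u)=\int_\Omega W_\e(u)\dx,\qquad
W_\e(u)(x)=\int_{\rr^d}b\Bigl(\frac x\e,\xi\Bigr)\chi_\Omega(x+\e\xi)\,|D_\e u(x,\xi)|^2\,d\xi .
\end{equation}
For $x\in\Omega$ this expression only depends on the values of $u$ in $\Omega\cap\e E$.

\subsection{Preliminaries on the cell problem}
Let $\HH=L^2(Y\times\rr^d;\,b\,dy\,d\xi)$, with norm $\|\cdot\|$, and let $\ell_z(y,\xi)=\langle z,\xi\rangle$. Writing $w=\langle z,\cdot\rangle+\phi$ and $x=y+\xi$, the infimum in \eqref{cell} becomes
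\begin{equation}\label{f}
f(z)=\inf\{\|\ell_z+D\phi\|^2:\ \phi\hbox{ periodic}\}.
\end{equation}
By \eqref{a1}, $\ell_z\in\HH$, and $D\phi\in\HH$ whenever $\phi$ is bounded. For a bounded periodic $\Phi:\rr^d\to\rr^d$ we introduce the bounded periodic matrix field
$$
M_\Phi(y)=\int_{\rr^d}b(y,\xi)\,(\xi+D\Phi(y,\xi))\otimes(\xi+D\Phi(y,\xi))\,d\xi .
$$

\begin{lemma}\label{l-cell}
The infimum in \eqref{f} may be restricted to bounded $\phi$, and $f(z)=\langle\Ah z,z\rangle$ for a symmetric matrix $\Ah$. Moreover, there are bounded periodic $\Phi^n$ such that $\int_YM_{\Phi^n}\,dy\to\Ah$.
\end{lemma}

\begin{proof}
Let $V$ be the closure in $\HH$ of $\{D\phi:\phi\hbox{ bounded and periodic}\}$. If $\phi$ is periodic and $D\phi\in\HH$, then $D\phi\in V$, by truncation of $\phi$ and dominated convergence. Hence $f(z)={\rm dist}(\ell_z,V)^2=\|P\ell_z\|^2$, where $P$ is the orthogonal projection on $V^\perp$. So $\Ah$ is the Gram matrix of $P\ell_{e_1},\dots,P\ell_{e_d}$. Choose bounded periodic $\Phi^n_i$ with $\ell_{e_i}+D\Phi^n_i\to P\ell_{e_i}$ in $\HH$. The Gram matrix of these $d$ functions is $\int_YM_{\Phi^n}\,dy$, and it converges to $\Ah$.
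\end{proof}

The next lemma is the only step in the proof of the homogenization theorem that uses \eqref{a2} or the geometry of $E$. Testing with a divergence-free field, as we do in case (E1), is a standard device for local problems (see \cite{JKO}).

\begin{lemma}\label{l-pos}
The matrix $\Ah$ is positive definite.
\end{lemma}

\begin{proof}
Fix $i$. We first find a compact set $\Sigma\subset E$ and a constant $C$ such that
\begin{equation}\label{slope}
|z_i|\le C\max_\Sigma|\nabla v|\qquad\hbox{whenever $v$ is smooth and $v-\langle z,\cdot\rangle$ is periodic.}
\end{equation}
Under (E2), integrate $\nabla v$ along a polygonal path $\Sigma\subset E$ from a point $y_0$ to $y_0+e_i$. Under (E1), fix $j\ne i$ and a smooth periodic $\psi$ with $\psi(y)=y_j$ near $K_0$; it exists because the translates of $K_0$ are at positive distance from each other. The periodic field $\sigma=(1-\partial_j\psi)e_i+(\partial_i\psi)e_j$ is divergence free, has mean $e_i$, and vanishes near $K_0+\ZZ^d$. Thus $z_i=\int_Y\langle\sigma,\nabla v\rangle\,dy$, and we take $\Sigma=\overline Y\cap{\rm supp}\,\sigma$.

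Now fix $r\le\frac12\min\{r_0,1\}$ such that $B_r(y)\subset E$ for all $y\in\Sigma$, and a mollifier $\rho\in C_c^\infty(B_r(0))$. Let $w=\langle z,\cdot\rangle+\phi$ with $\phi$ bounded and periodic, and let $v=\rho*w$. For $y\in\Sigma$ and $B=B_r(y)$, since $\int\nabla\rho\dx=0$,
$$
|\nabla v(y)|^2=\Bigl|\frac1{|B|}\int_B\int_B\nabla\rho(y-x)(w(x)-w(x'))\dx\dx'\Bigr|^2
\le C\int_B\int_B(w(x)-w(x'))^2\dx\dx'\le C\|Dw\|^2 .
$$
The last step uses \eqref{a2}, the periodicity of $b|Dw|^2$, and the fact that $B$ lies in a translate of $Y$. The constants do not depend on $z$ or $\phi$, so \eqref{slope} gives $z_i^2\le Cf(z)$.
\end{proof}

\section{A periodization inequality}
For $g:\rr^d\to\rr$ with bounded support we define the periodic function
$$
S_\e g(y)=\e^d\sum_{k\in\ZZ^d}g(\e(y+k)).
$$
Up to normalization, this is the Gelfand transform at zero quasi-momentum. The definition, the Cauchy--Schwarz inequality for sums, and a change of variables give, respectively,
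\begin{align}
S_\e[g(\cdot+\e\xi)](y)&=S_\e g(y+\xi),\label{S1}\\
|S_\e(gh)|^2&\le S_\e(g^2)\,S_\e(h^2),\label{S2}\\
\int_Y\beta(y)\,S_\e g(y)\,dy&=\int_{\rr^d}\beta\Bigl(\frac x\e\Bigr)g(x)\dx\qquad\hbox{if $g,\beta\ge0$ and $\beta$ is periodic.}\label{S3}
\end{align}

\begin{lemma}[Riemann sums]\label{l-riem}
If $g\in C_c(\rr^d)$, then $S_\e g\to\int g\dx$ uniformly as $\e\to0$. If $g_\e\to g$ in $L^2(\rr^d)$ and all $g_\e$ vanish outside a fixed ball $B$, then $S_\e g_\e\to\int g\dx$ in $L^2(Y)$.
\end{lemma}

\begin{proof}
The first claim follows from uniform continuity. If $h$ vanishes outside $B$ and $\e\le1$, then \eqref{S2} and \eqref{S3} give
$$
\|S_\e h\|^2_{L^2(Y)}\le(\sup S_\e\chi_B)\int_{\rr^d}h^2\dx\le C_B\|h\|^2_{L^2(\rr^d)}.
$$
Apply this to $h=g_\e-\tilde g$, with $\tilde g\in C_c(B)$ arbitrarily close to $g$ in $L^2$, and use the first claim for $\tilde g$.
\end{proof}

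\begin{theorem}[periodization inequality]\label{t-per}
Let $u_\e\to u$ in $L^2_{\rm loc}(\Omega)$, and let $\eta\in C_c^\infty(\Omega)$ satisfy $\int\eta^2\dx=1$. Then
\begin{equation}\label{key}
\langle\Ah z,z\rangle\le\liminf_{\e\to0}\int_\Omega\eta^2\,W_\e(u_\e)\dx,\qquad\hbox{where }z=-\int_\Omega u\,\nabla(\eta^2)\dx .
\end{equation}
\end{theorem}

\begin{proof}
Extend $u_\e$, $u$ and $\eta$ by zero outside $\Omega$. Put $g_\e=\eta u_\e$, so that $g_\e\to\eta u$ in $L^2(\rr^d)$, and let $\phi_\e=\e^{-1}S_\e(\eta^2u_\e)$, as in \eqref{phi}. For given $\e$ and $\xi$ write $h^+=h(\cdot+\e\xi)$. Expanding the right-hand side, one checks the product rule
$$
(\eta^2u_\e)^+-\eta^2u_\e=\eta\eta^+(u_\e^+-u_\e)+(\eta^+-\eta)(g_\e+g_\e^+).
$$
Together with \eqref{S1}, it gives $D\phi_\e=G_\e+R_\e$, where
$$
G_\e(\cdot,\xi)=S_\e\bigl[\eta\eta^+D_\e u_\e(\cdot,\xi)\bigr],\qquad
R_\e(\cdot,\xi)=S_\e\bigl[(g_\e+g_\e^+)\,D_\e\eta(\cdot,\xi)\bigr].
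$$
Since $\phi_\e$ is periodic, \eqref{f} yields
\begin{equation}\label{split}
\langle\Ah z,z\rangle^{1/2}\le\|\ell_z+D\phi_\e\|\le\|G_\e\|+\|\ell_z+R_\e\| .
\end{equation}

\noindent{\bf The term $G_\e$.} Let $m_\e=\sup S_\e(\eta^2)$, which tends to $1$ by Lemma \ref{l-riem}. As $\eta^+=\eta^+\chi_\Omega^+$, by \eqref{S2} and \eqref{S1} we have
$$
|G_\e(\cdot,\xi)|^2\le S_\e\bigl[(\eta^+)^2\bigr]\;S_\e\bigl[\eta^2\chi_\Omega^+|D_\e u_\e(\cdot,\xi)|^2\bigr]
\le m_\e\,S_\e\bigl[\eta^2\chi_\Omega^+|D_\e u_\e(\cdot,\xi)|^2\bigr].
$$
Multiply by $b(\cdot,\xi)$, integrate on $Y$ using \eqref{S3}, and then integrate in $\xi$. By \eqref{density} the result is
\begin{equation}\label{G}
\|G_\e\|^2\le m_\e\int_\Omega\eta^2\,W_\e(u_\e)\dx .
\end{equation}

\noindent{\bf The term $R_\e$.} Fix $\xi$. Both $g_\e$ and $g_\e^+$ converge to $\eta u$ in $L^2(\rr^d)$, their supports lie in a fixed ball for $\e\le1$, and $D_\e\eta(\cdot,\xi)\to\langle\nabla\eta,\xi\rangle$ uniformly. Hence, by Lemma \ref{l-riem},
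$$
R_\e(\cdot,\xi)\longrightarrow\int_{\rr^d}2\eta u\,\langle\nabla\eta,\xi\rangle\dx=-\langle z,\xi\rangle\qquad\hbox{in }L^2(Y).
$$
Moreover, by \eqref{S1},
$$
|R_\e(y,\xi)|\le\|\nabla\eta\|_\infty|\xi|\,\bigl(S_\e|g_\e|(y)+S_\e|g_\e|(y+\xi)\bigr).
$$
The periodic functions $S_\e|g_\e|$ converge in $L^2(Y)$, again by Lemma \ref{l-riem}. So $\|R_\e(\cdot,\xi)\|_{L^2(Y)}\le C|\xi|$ for small $\e$, with $C$ independent of $\e$ and $\xi$. By \eqref{a1} and dominated convergence,
\begin{equation}\label{R}
\|\ell_z+R_\e\|^2\le\int_{\rr^d}a(\xi)\,\|\langle z,\xi\rangle+R_\e(\cdot,\xi)\|^2_{L^2(Y)}\,d\xi\longrightarrow0 .
\end{equation}
Inserting \eqref{G} and \eqref{R} in \eqref{split} proves \eqref{key}.
\end{proof}

\section{Homogenization}
We use the same notion of convergence as \cite[Definition 4.1]{BP}.

\begin{definition}\label{d-conv}
Functions $u_\e\in L^2(\Omega\cap\e E)$ converge to $u\in L^2(\Omega)$ if they have extensions in $L^2(\Omega)$ which tend to $u$ in $L^2_{\rm loc}(\Omega)$.
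\end{definition}

No energy bound is required of the extensions. Indeed, extending $u_\e$ by $u$, we see that the condition just says that $\|u_\e-u\|_{L^2(K\cap\e E)}\to0$ for all compact $K\subset\Omega$.

\begin{theorem}[homogenization theorem]\label{t-hom}
Let $a$, $E$ and $\Omega$ be as in Section {\rm 2}. With respect to the convergence of Definition {\rm\ref{d-conv}}, the functionals \eqref{Fe} $\Gamma$-converge as $\e\to0$ to the functional $\Fh$ given by \eqref{Fhom} on $H^1(\Omega)$ and equal to $+\infty$ on $L^2(\Omega)\setminus H^1(\Omega)$. The matrix $\Ah$ is symmetric, positive definite, and given by \eqref{cell}.
\end{theorem}

The properties of $\Ah$ are Lemmas \ref{l-cell} and \ref{l-pos}. The next two propositions prove the $\Gamma$-convergence. In the first, $\e$ runs through an arbitrary sequence tending to $0$.

\begin{proposition}[lower bound]\label{p-low}
If $u_\e\to u$, then $\Fh(u)\le\liminf\limits_{\e\to0}F_\e(u_\e)$.
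\end{proposition}

\begin{proof}
Denote the extensions again by $u_\e$, and suppose that $L=\liminf F_\e(u_\e)$ is finite. Fix $\eta_1\in C_c^\infty(B_1(0))$ with $\int\eta_1^2\dx=1$, and let $\rho_\delta(x)=\delta^{-d}\eta_1^2(x/\delta)$ and $u^\delta=\rho_\delta*u$ on $\Omega(\delta)$. For $x_0\in\Omega(\delta)$ apply Theorem \ref{t-per} with $\eta(x)=\delta^{-d/2}\eta_1((x_0-x)/\delta)$. Then $z=\nabla u^\delta(x_0)$, so that
$$
\langle\Ah\nabla u^\delta(x_0),\nabla u^\delta(x_0)\rangle\le\liminf_{\e\to0}\int_\Omega\rho_\delta(x_0-x)\,W_\e(u_\e)(x)\dx .
$$
Integrating in $x_0$, by Fatou's lemma, Fubini's theorem and \eqref{density} we get
$$
\int_{\Omega(\delta)}\langle\Ah\nabla u^\delta,\nabla u^\delta\rangle\dx\le L .
$$
By Lemma \ref{l-pos} the fields $\chi_{\Omega(\delta)}\nabla u^\delta$ are bounded in $L^2(\Omega;\rr^d)$. As $\delta\to0$ they converge to $\nabla u$ in the sense of distributions. Therefore $u\in H^1(\Omega)$, the convergence is weak in $L^2$, and $\Fh(u)\le L$ by weak lower semicontinuity.
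\end{proof}

\begin{proposition}[upper bound]\label{p-up}
For every $u\in H^1(\Omega)$ there are $u_\e\to u$ in $L^2(\Omega)$ such that $\limsup\limits_{\e\to0}F_\e(u_\e)\le\Fh(u)$.
\end{proposition}

\begin{proof}
Let $v\in C_c^\infty(\rr^d)$, let $\Phi:\rr^d\to\rr^d$ be bounded and periodic, and set
$$
v_\e(x)=v(x)+\e\bigl\langle\nabla v(x),\Phi(x/\e)\bigr\rangle .
$$
Then $v_\e\to v$ in $L^2(\rr^d)$, and $D_\e v_\e(x,\xi)=\langle\nabla v(x),\xi+D\Phi(x/\e,\xi)\rangle+r_\e(x,\xi)$, where
$$
r_\e(x,\xi)=\int_0^1\langle\nabla v(x+t\e\xi)-\nabla v(x),\xi\rangle\,dt+\langle\nabla v(x+\e\xi)-\nabla v(x),\Phi(x/\e+\xi)\rangle .
$$
The function $\omega(s)=\sup_{|h|\le s}\|\nabla v(\cdot+h)-\nabla v\|_{L^2(\rr^d)}$ is bounded and tends to $0$ as $s\to0$, and
$$
\|r_\e(\cdot,\xi)\|_{L^2(\rr^d)}\le(|\xi|+\|\Phi\|_\infty)\,\omega(\e|\xi|).
$$
Hence $\iint a(\xi)\,r_\e^2\dx\,d\xi\to0$, by \eqref{a1} and dominated convergence. Dropping the factor $\chi_\Omega$ in \eqref{density} and using the triangle inequality, we obtain
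$$
F_\e(v_\e)^{1/2}\le\Bigl(\int_\Omega\langle M_\Phi(x/\e)\nabla v,\nabla v\rangle\dx\Bigr)^{1/2}+o(1).
$$
Since $M_\Phi$ is bounded and periodic, $M_\Phi(\cdot/\e)$ converges weakly$^*$ in $L^\infty$ to its mean. Thus
\begin{equation}\label{up}
\limsup_{\e\to0}F_\e(v_\e)\le\int_\Omega\Bigl\langle\Bigl(\int_YM_\Phi\,dy\Bigr)\nabla v,\nabla v\Bigr\rangle\dx .
\end{equation}
Now take $v^n\in C_c^\infty(\rr^d)$ with $v^n\to u$ in $H^1(\Omega)$, and $\Phi^n$ as in Lemma \ref{l-cell}. Let $v^n_\e$ be the corresponding functions. The right-hand side of \eqref{up} tends to $\Fh(u)$ as $n\to\infty$, so $u_\e=v_\e^{n(\e)}$ has the required properties if $n(\e)\to\infty$ slowly enough.
\end{proof}

The proof of Theorem \ref{t-hom} is complete.

\begin{remark}\label{r-1d}\rm
The same proof works for every measurable periodic $E$ and every kernel satisfying \eqref{a1}, provided that $\Ah$ is positive definite; Proposition \ref{p-up} does not even need this. In particular it settles the case of holes in dimension one, where $E$ is disconnected. If $\Ah>0$, the theorem holds. If $\Ah=0$, as happens for $K_0=[0,\frac12]$ and $a=\chi_{[-1/4,1/4]}$, then by Proposition \ref{p-up} and density the $\Gamma$-limit vanishes on all of $L^2(\Omega)$, so its domain is not $H^1(\Omega)$.
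\end{remark}

\subsection{A complement on compactness}
To pass from $\Gamma$-convergence to the convergence of minimizers one also needs compactness, which in \cite{BP} comes from the extension theorem. It is not part of Theorem \ref{t-hom}, but we include a direct proof for the reader's convenience. The method is known: we use a chain argument as in \cite[Lemma 3.3]{BP}, and local averages as in \cite{AM,CPV}.

\begin{proposition}[compactness]
Let $E$ be connected, and let $F_\e(u_\e)+\|u_\e\|^2_{L^2(\Omega\cap\e E)}$ be bounded along a sequence $\e\to0$. Then a subsequence converges, in the sense of Definition {\rm\ref{d-conv}}, to some $u\in H^1(\Omega)$.
\end{proposition}

\begin{proof}
Cover $E\cap[0,2)^d$ by finitely many sets $U_p=E\cap B_{r_0/4}(y_p)$ with $y_p\in E$. By connectedness we can add finitely many sets of the same kind, so that any two are joined by a chain in which consecutive sets intersect. Let $U$ be the union of all of them. For $w\in L^2(U)$, let $N_{pq}^2$ be the mean of $(w(y)-w(x))^2$ on $U_p\times U_q$. Minkowski's inequality gives $N_{ps}\le N_{pq}+N_{qs}$. If $U_p$ meets $U_q$, then $a(y-x)\ge c$ on $U_p\times U_q$. Summing along chains, we get
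\begin{equation}\label{poinc}
\int_U\int_U(w(y)-w(x))^2\,dy\dx\le C\int_U\int_Ua(y-x)(w(y)-w(x))^2\,dy\dx .
\end{equation}
On each cube $\e(k+Y)\subset\Omega$, $k\in\ZZ^d$, let $\bar u_\e$ be the mean of $u_\e$ over $\e(k+(Y\cap E))$, and let $\bar u_\e=0$ elsewhere. By Jensen's inequality $\bar u_\e$ is bounded in $L^2(\Omega)$. Fix an open $\Omega'\Subset\Omega$, apply \eqref{poinc} to $w=u_\e(\e(k+\cdot))$, and sum over the cubes meeting $\Omega'$. The sets $\e(k+U)$ have bounded overlap, so for small $\e$ Jensen's inequality gives
$$
\|u_\e-\bar u_\e\|^2_{L^2(\Omega'\cap\e E)}+\sum_{i=1}^d\|\bar u_\e(\cdot+\e e_i)-\bar u_\e\|^2_{L^2(\Omega')}\le C\e^2F_\e(u_\e).
$$
Consequently the multilinear interpolations of the values $\bar u_\e(\e k)$ are bounded in $H^1_{\rm loc}(\Omega)$, and differ from $\bar u_\e$ by $O(\e)$ in $L^2_{\rm loc}(\Omega)$. By Rellich's theorem, a subsequence of $\bar u_\e$ converges in $L^2_{\rm loc}(\Omega)$ to some $u\in L^2(\Omega)$. The functions $u_\e$, extended by $\bar u_\e$ in the holes, have the same limit. Finally, $u\in H^1(\Omega)$ by Proposition \ref{p-low}.
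\end{proof}

\end{document}
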